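\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\op}{\operatorname}
\newcommand{\er}{\operatorname{er}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A short proof of the area law for Berezin-Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles and Estienne established a two-term Weyl law for the Berezin-Toeplitz operator of a smooth domain in a compact K\"ahler manifold. We give a short proof of their theorem. It covers the test functions which are only H\"older continuous at $0$ and $1$, as well as the complete expansion for polynomials. Both statements are read off one integral formula, the first by dominated convergence and the second by differentiation under the integral sign.
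\end{abstract}

When the lowest Landau level of a compact K\"ahler manifold is filled with fermions, the entanglement entropy of a region $A$ is a spectral invariant of the Toeplitz operator $T_A$ with symbol $1_A$. According to the area law, in a strong magnetic field this entropy depends at leading order only on the volume of $\partial A$. Rodr\'iguez and Sierra \cite{RS} computed the coefficient in symmetric geometries. Charles and Estienne \cite{CE} proved the law for all smooth domains, as a case of a general theorem on $\tr f(T_A)$. The purpose of this note is to simplify the proof of that theorem.

We know of two proofs in this generality. The original one develops a Laplace method for degenerate phases on conic domains. The leading coefficient is shown to be universal, reduced to dimension one by taking products, and evaluated on a cylinder with the Euler-Maclaurin formula. A separate trace estimate and successive approximations then lead from polynomials to H\"older functions. The second proof, by Apredoaei \cite{Ap}, applies more generally to symplectic manifolds of bounded geometry. It computes the kernels of half-plane operators with polynomial weights in terms of the complex error function, derives an off-diagonal expansion for the kernel of $T_A$, and then treats compositions. For flat space there are also the works of Oldfield \cite{Ol}, based on Weyl quantization, and of Leschke, Sobolev and Spitzer \cite{LSS}, based on a volume expansion of Roccaforte and on Schatten quasi-norm estimates.

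Like \cite{CE} and \cite{Ap}, we start from the standard asymptotics of the Bergman kernel, and this is our only non-elementary input. We study the spectral measure of $T_A$ at a point lying outside $A$. Its rescaled moments are smooth functions of $k^{-1/2}$, where $k$ is the strength of the field, so that no expansion has to be constructed term by term. Their limits are given by Parseval's identity, and the first moment supplies the domination needed for H\"older functions.

\section{Statement of the results}

Let $M$ be a compact complex manifold of dimension $n$, with complex structure $J$, and let $L\to M$ be a positive holomorphic Hermitian line bundle with curvature $\Theta(L)$. We use the K\"ahler form $\om=i\Theta(L)$, the metric $g=\om(\cdot,J\cdot)$, its distance $d$ and its measure $\mu$. Components can be treated one at a time, so we take $M$ connected.

Let $\Hilb_k$ be the space of holomorphic sections of $L^k$, with the $L^2$ scalar product. Let $A\subset M$ be a smooth domain, meaning that $\partial A$ is a closed smooth hypersurface and $A$ lies locally on one side of it. The Toeplitz operator $T=T_{A,k}$ of $\Hilb_k$ is defined by
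$$\langle Ts,s'\rangle=\int_A(s,s')\,d\mu ,\qquad s,s'\in\Hilb_k .$$
It satisfies $0\leqslant T\leqslant 1$ and $T_{A^c,k}=1-T$. Finally, set
$$\er(\xi)=\pi^{-1/2}\int_{-\infty}^{\xi}e^{-\tau^2}d\tau,\qquad I(f)=\int_\R f(\er(\xi))\,d\xi .$$
For $\xi\geqslant0$ we have $\er(-\xi)=1-\er(\xi)\leqslant e^{-\xi^2}$, so all the integrals $I(f)$ below converge.

The next three statements are due to Charles and Estienne and carry the same numbers in \cite{CE}. They concern the limit $k\to\infty$, and eigenvalues are counted with multiplicity.

\begin{theo}\label{theo:count}
For $0<a<b<1$,
$$\bigl|\op{sp}(T)\cap[a,b]\bigr|=k^{n-1/2}\Bigl(\frac{\vol(\partial A)}{(2\pi)^n}\bigl(\er^{-1}(b)-\er^{-1}(a)\bigr)+\op{o}(1)\Bigr).$$
\end{theo}

This follows from the main theorem, which also controls the two ends of the spectrum.

\begin{theo}\label{theo:main}
Let $f:[0,1]\to\C$ be continuous, with $f(\la)=\bigo(\la^\alpha)$ and $f(1-\la)=\bigo(\la^\alpha)$ as $\la\to0$, for some $\alpha>0$. Then
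\begin{equation}\label{eq:holder}
\tr f(T)=k^{n-1/2}\Bigl(\frac{\vol(\partial A)}{(2\pi)^n}I(f)+\op{o}(1)\Bigr).
\end{equation}
If moreover $f$ is a polynomial, there are numbers $c_\ell(f)$ such that for every $N$
\begin{equation}\label{eq:expansion}
\tr f(T)=k^{n-1/2}\Bigl(\sum_{\ell=0}^Nc_\ell(f)k^{-\ell/2}+\bigo(k^{-(N+1)/2})\Bigr).
\end{equation}
They satisfy $c_0(f)=(2\pi)^{-n}\vol(\partial A)I(f)$ and $c_\ell(f(1-\cdot))=(-1)^\ell c_\ell(f)$.
\end{theo}

The remainder and the parity relation are stated here as in \cite[Theorem 6.1]{CE}. For $f(\la)=-\la\ln\la-(1-\la)\ln(1-\la)$, the trace of $f(T)$ is the entanglement entropy, and (\ref{eq:holder}) is the area law.

\begin{cor}\label{cor:weyl}
Let $G:[0,1]\to\C$ be continuous, and H\"older continuous at $0$ and $1$. Put $f(\la)=G(\la)-G(0)(1-\la)-G(1)\la$. Then
$$\tr G(T)=\Bigl(\frac k{2\pi}\Bigr)^n\Bigl(G(0)\mu(A^c)+G(1)\mu(A)+\frac{\vol(\partial A)I(f)+\op{o}(1)}{\sqrt k}\Bigr).$$
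\end{cor}

In Section \ref{sec:local} we write $\tr\bigl((1-T)f(T)\bigr)$ as an integral of local spectral measures over the outer side of $\partial A$. This is formula (\ref{eq:main}). Section \ref{sec:moments} describes the moments of these measures, and Section \ref{sec:end} passes to the limit.

\begin{rem}
Several ingredients come from earlier work. The integrals of closed products of Bergman kernels over $A^c\times A^p$, the symmetry behind the parity relation, and the use of the concavity of $\la^\alpha$ (a Berezin-Lieb inequality) are taken from \cite{CE}. For polynomial $f$, the pointwise expansion of the kernel of $f(T)$ near $\partial A$, with the profile (\ref{eq:gamma}) as leading term, was obtained in \cite[Theorems 1.1 and 1.3]{Ap}, also in Fermi coordinates. Thus what is new in Proposition \ref{prop:moments} is its short proof. Lemma \ref{lem:half} is the Landau gauge computation, compare \cite{RS}, \cite{LSS}. Treating $k^{-1/2}$ as a smooth parameter after rescaling is a familiar device, used for the Bergman kernel itself in \cite{DLM}. No result of these papers is assumed below. \qed
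\end{rem}

\section{The Bergman kernel}

From now on $h=k^{-1/2}$. The letters $c,C$ denote positive constants, independent of $k$ and of the points considered, and $\bigo(h^\infty)$ means $\bigo(h^N)$ uniformly, for every $N$.

The Bergman kernel is $\Pi_k(x,x')=\sum_js_j(x)\otimes\overline{s_j(x')}$, where $(s_j)$ is any orthonormal basis of $\Hilb_k$. We identify $L_x\otimes\overline L_x$ with $\C$ through the metric. The following classical description was derived in \cite{Ch} from \cite{BS}.

\begin{theo}\label{theo:bergman}
There are a smooth section $E$ of $L\boxtimes\overline L$ and a smooth function $a$ on $M^2\times\R$ such that
\begin{equation}\label{eq:bergman}
\Pi_k(x,x')=(2\pi h^2)^{-n}E(x,x')^k\,a(x,x',h^2)+\bigo(h^\infty).
\end{equation}
Here $E(x,x)=1$, $a(x,x,0)=1$, and $|E|<1$ off the diagonal. Moreover $E$ is holomorphic in $x$ and antiholomorphic in $x'$ to infinite order along the diagonal.
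\end{theo}

The amplitude is usually given as an asymptotic series in $k^{-1}$ with smooth coefficients. We have summed this series by Borel's lemma.

Only two facts about $E$ will be needed. For $u,u'\in T_yM$, set
$$Q(u,u')=\tfrac14|u-u'|^2+\tfrac i2\,\om(u,u').$$

\begin{lemma}\label{lem:E}
Let $\ka$ be a local diffeomorphism from $(T_yM,0)$ to $(M,y)$ whose differential at $0$ is the identity. In a suitable unitary frame of $L$ near $y$,
\begin{equation}\label{eq:jet}
E(\ka(u),\ka(u'))=\exp\bigl(-Q(u,u')+\bigo(|u|^3+|u'|^3)\bigr).
\end{equation}
Furthermore, on all of $M^2$,
\begin{equation}\label{eq:gauss}
|E(x,x')|\leqslant e^{-c\,d(x,x')^2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $z$ centered at $y$ and a holomorphic frame $\sigma$ such that $\varphi=-\ln|\sigma|^2=|z|^2+\bigo(|z|^3)$. Write $E=e^{\psi(z,z')}\sigma(z)\otimes\overline{\sigma(z')}$. The Taylor series of $\psi$ involves only $z$ and $\bar z'$, and $\psi(z,z)=\varphi(z)$. So it starts with $z\cdot\bar z'$. In the frame $\sigma/|\sigma|$, the exponent of $E$ is therefore, up to third order terms,
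$$z\cdot\bar z'-\tfrac12|z|^2-\tfrac12|z'|^2=-\tfrac12|z-z'|^2+i\op{Im}(z\cdot\bar z').$$
Tangent vectors $u,u'$ at $y$ with components $z,z'$ satisfy $|u|^2=2|z|^2$ and $\om(u,u')=-2\op{Im}(z\cdot\bar z')$. This gives (\ref{eq:jet}).

In particular $1-|E|^2$ vanishes on the diagonal with a positive definite transverse Hessian. It is positive elsewhere, so $1-|E|^2\geqslant 2c\,d^2$ by compactness. This gives (\ref{eq:gauss}).
\end{proof}

\section{Local spectral measures}\label{sec:local}

Let $(s_j)$ be an orthonormal eigenbasis of $T$, with eigenvalues $\la_j$. To each $x\in M$ we attach the positive measure $\nu_x$ on $[0,1]$, depending on $k$, given by
$$\nu_x(f)=(2\pi h^2)^n\sum_jf(\la_j)\,|s_j(x)|^2 .$$
By (\ref{eq:bergman}), its mass is $\nu_x(1)=1+\bigo(h^2)$. We have $\int_{A^c}|s_j|^2d\mu=1-\la_j$ and $\int_A(s_j,s_l)\,d\mu=\la_j\delta_{jl}$. These two relations give respectively
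\begin{gather}
\tr\bigl((1-T)f(T)\bigr)=(2\pi h^2)^{-n}\int_{A^c}\nu_x(f)\,d\mu(x),\label{eq:trace}\\
\nu_{x_0}(\la^p)=(2\pi h^2)^n\int_{A^p}\prod_{j=0}^p\Pi_k(x_j,x_{j+1})\,d\mu(x_1)\cdots d\mu(x_p)\label{eq:loop}
\end{gather}
for integers $p\geqslant1$. Here and below indices are cyclic, so that $x_{p+1}=x_0$.

Suppose that $|f(\la)|\leqslant C\la^\alpha$ on $[0,1]$, with $0<\alpha\leqslant1$. Since the mass of $\nu_x$ is bounded, H\"older's inequality yields
\begin{equation}\label{eq:jensen}
|\nu_x(f)|\leqslant C\,\nu_x(\la)^\alpha .
\end{equation}

Let $\nn_y$ be the inward unit normal at $y\in\partial A$. For small $\delta>0$, the map $(y,r)\mapsto\exp_y(r\nn_y)$ identifies $\partial A\times(-2\delta,2\delta)$ with the $2\delta$-neighborhood of $\partial A$. There $r$ is the signed distance to $\partial A$, positive inside $A$. We have $d\mu=\theta(y,r)\,dy\,dr$, where $dy$ is the Riemannian measure of $\partial A$, $\theta$ is smooth and $\theta(y,0)=1$.

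If $d(x,A)\geqslant\delta$, then $\nu_x(\la)=\bigo(h^\infty)$ by (\ref{eq:loop}), (\ref{eq:bergman}) and (\ref{eq:gauss}). So $\nu_x(f)=\bigo(h^\infty)$ by (\ref{eq:jensen}). Dropping these points from (\ref{eq:trace}) and setting $r=ht$, we obtain
\begin{multline}\label{eq:main}
(2\pi)^nk^{1/2-n}\tr\bigl((1-T)f(T)\bigr)\\
=\int_{\partial A}\int_{-\delta/h}^0\nu_{(y,ht)}(f)\,\theta(y,ht)\,dt\,dy+\bigo(h^\infty).
\end{multline}

\section{The moments near the boundary}\label{sec:moments}

The limit of $\nu_{(y,ht)}$ will be the probability measure $\gamma_t$ on $[0,1]$ defined by
\begin{equation}\label{eq:gamma}
\gamma_t(f)=\pi^{-1/2}\int_\R f(\er(\xi))\,e^{-(\xi-t)^2}d\xi .
\end{equation}
Its moments are the analogues of (\ref{eq:loop}) for the half-space $H_y=\{u\in T_yM:\ g(u,\nn_y)>0\}$.

\begin{lemma}\label{lem:half}
For $p\geqslant1$ and $u_0=u_{p+1}=t\nn_y$,
$$(2\pi)^{-np}\int_{H_y^p}\prod_{j=0}^pe^{-Q(u_j,u_{j+1})}\,du_1\cdots du_p=\gamma_t(\la^p).$$
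\end{lemma}

\begin{proof}
Write $u=(q,\eta)\in\R^n\times\R^n$ in an orthonormal basis $e_1,\dots,e_n$, $Je_1,\dots,Je_n$ with $e_1=\nn_y$. Then $\om(u,u')=q\cdot\eta'-\eta\cdot q'$ and $H_y=\{q_1>0\}$. Let $\phi(q)=\pi^{-n/4}e^{-|q|^2/2}$. For a bounded continuous function $F$ on $\R$, set
$$K_F(u,u')=(2\pi)^{-n}\int_{\R^n}F(\xi_1)\,\phi(q-\xi)\,\phi(q'-\xi)\,e^{i\xi\cdot(\eta-\eta')}d\xi .$$
For $F=1$, completing the square gives
$$K_1(u,u')=(2\pi)^{-n}e^{-Q(u,u')}\,e^{i(q\cdot\eta-q'\cdot\eta')/2}.$$
The last factor cancels in a closed product, so we must compute $(2\pi)^n\int_{H_y^p}\prod_jK_1(u_j,u_{j+1})$. Parseval's identity in $\eta'$, followed by $\int_{q_1'>0}\phi(q'-\xi)^2dq'=\er(\xi_1)$, shows that
$$\int_{H_y}K_F(u,u')K_1(u',u'')\,du'=K_{F\er}(u,u'').$$
Applying this $p$ times leaves $(2\pi)^nK_{\er^p}(u_0,u_0)$, which is $\gamma_t(\la^p)$.
\end{proof}

\begin{prop}\label{prop:moments}
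For each $p\geqslant1$ there is a continuous function $m_p(h,y,t)$ on $[-1,1]\times\partial A\times(-\infty,0]$, smooth in $h$ and zero for $|ht|\geqslant\delta$, such that
\begin{enumerate}
\item $\nu_{(y,ht)}(\la^p)=m_p(h,y,t)+\bigo(h^\infty)$ for $h=k^{-1/2}$, uniformly in $y$ and $t\in[-\delta/h,0]$;
\item $|\partial_h^\ell m_p(h,y,t)|\leqslant C_\ell\,e^{-ct^2}$ for all $\ell\geqslant0$;
\item $m_p(0,y,t)=\gamma_t(\la^p)$.
\end{enumerate}
For the domain $A^c$, the corresponding function is $m_p(-h,y,t)$.
\end{prop}

\begin{proof}
Constants may depend on $p$. By (\ref{eq:bergman}) and (\ref{eq:loop}),
\begin{equation}\label{eq:loopE}
\nu_{x_0}(\la^p)=(2\pi h^2)^{-np}\int_{A^p}\mathcal E^k\prod_{j=0}^pa(x_j,x_{j+1},h^2)\,d\mu^{\otimes p}+\bigo(h^\infty),
\end{equation}
where $\mathcal E=\prod_jE(x_j,x_{j+1})$ is a smooth complex function on $M^{p+1}$.

Assume that $x_0=(y,r)$ and $x_1$ lie on opposite sides of $\partial A$, the boundary being counted in both sides. Then $d(x_0,y)=d(x_0,\partial A)\leqslant d(x_0,x_1)$. Hence every $d(x_j,y)$ is at most twice the length $\sum_ld(x_l,x_{l+1})$ of the loop, and (\ref{eq:gauss}) gives
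\begin{equation}\label{eq:pinned}
|\mathcal E(x_0,\dots,x_p)|\leqslant\exp\Bigl(-c\sum_{j=0}^pd(x_j,y)^2\Bigr).
\end{equation}
This bound is the reason for working at points outside $A$.

We flatten the boundary with the Fermi chart
$$\ka_y(v+r\nn_y)=(\exp^{\partial A}_y(v),r),\qquad v\in T_y\partial A .$$
It depends smoothly on $y$ and its differential at $0$ is the identity. So on a ball of $T_yM$ with radius independent of $y$, it is a diffeomorphism and $d(\ka_y(u),y)\geqslant|u|/2$. It sends $H_y$ into $A$ and $-H_y$ into $A^c$.

Put $x_j=\ka_y(u_j)$ and $w=(u_0,\dots,u_p)$. Choose $\epsilon\in(0,\delta)$, smaller than the radius above, such that $|\mathcal E-1|<1/2$ for $|w|\leqslant\epsilon$ and all $y$. On this set write $\mathcal E=e^{-\Phi_y(w)}$, using the principal logarithm. Unitary frames cancel in a closed product, so (\ref{eq:jet}) gives
\begin{equation}\label{eq:Phi}
\Phi_y(w)=\sum_{j=0}^pQ(u_j,u_{j+1})+\bigo(|w|^3).
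\end{equation}
Let $\chi$ be a smooth function of $|w|$, equal to $1$ near $0$ and to $0$ for $|w|\geqslant\epsilon/2$. Let $b_y(w,h^2)$ be the product of $\chi$, of the amplitudes $a(x_j,x_{j+1},h^2)$, and of the Jacobians of $\ka_y$ at $u_1,\dots,u_p$. Then $b_y(0,0)=1$. By compactness, the derivatives of $\Phi_y$ and $b_y$ are bounded uniformly in $y$.

Take $x_0=(y,ht)$ in (\ref{eq:loopE}). By (\ref{eq:pinned}), inserting the cutoff $\chi$ changes the result by $\bigo(h^\infty)$. After the substitution $x_j=\ka_y(hu_j)$, we get assertion 1 with
\begin{equation}\label{eq:mp}
m_p(h,y,t)=(2\pi)^{-np}\int_{H_y^p}e^{-\Phi_y(hw)/h^2}\,b_y(hw,h^2)\,du_1\cdots du_p ,
\end{equation}
where now $w=(t\nn_y,u_1,\dots,u_p)$ and the integrand is zero for $|hw|\geqslant\epsilon/2$.

The domain of integration no longer depends on $h$, and we let $h$ range over $[-1,1]$. By (\ref{eq:Phi}) and Taylor's formula, for $|hw|<\epsilon$,
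$$\frac{\Phi_y(hw)}{h^2}=\int_0^1(1-\tau)\,\Phi_y''(\tau hw)(w,w)\,d\tau .$$
This is smooth across $h=0$, and its $\ell$-th derivative in $h$ is $\bigo(|w|^{\ell+2})$. For either sign of $h$, the points $\ka_y(ht\nn_y)$ and $\ka_y(hu_1)$ lie on opposite sides of $\partial A$. So (\ref{eq:pinned}) gives $\op{Re}\Phi_y(hw)/h^2\geqslant c|w|^2$, also at $h=0$ by continuity. The $\ell$-th derivative in $h$ of the integrand of (\ref{eq:mp}) is therefore at most
$$C_\ell\,(1+|w|)^{3\ell}e^{-c|w|^2},\qquad |w|^2=t^2+|u_1|^2+\dots+|u_p|^2 .$$
We may thus differentiate under the integral sign, and assertion 2 follows with a smaller $c$. At $h=0$, (\ref{eq:Phi}) turns (\ref{eq:mp}) into the integral of Lemma \ref{lem:half}, which proves assertion 3.

Finally, passing to $A^c$ reverses $\nn_y$ and $H_y$ and leaves $\ka_y$, $\Phi_y$, $b_y$ unchanged. In (\ref{eq:mp}) it replaces $w$ by $-w$, which is the same as replacing $h$ by $-h$.
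\end{proof}

\section{Asymptotics of the traces}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume $\alpha\leqslant1$. Fix $y$ and $t\leqslant0$. The mass of $\nu_{(y,ht)}$ tends to $1$, and by Proposition \ref{prop:moments} its other moments tend to those of $\gamma_t$. By the Weierstrass theorem, $\nu_{(y,ht)}(f)\to\gamma_t(f)$. Next, (\ref{eq:jensen}) and the case $p=1$ of the proposition give, for $-\delta/h\leqslant t\leqslant0$,
$$|\nu_{(y,ht)}(f)|\leqslant C\bigl(e^{-c\alpha t^2}+h^2\bigr)\leqslant\frac{C'}{1+t^2},$$
because $h^2(1+t^2)\leqslant1+\delta^2$. By dominated convergence, (\ref{eq:main}) tends to
$$\vol(\partial A)\int_{-\infty}^0\gamma_t(f)\,dt=\vol(\partial A)\int_\R f(\er(\xi))\bigl(1-\er(\xi)\bigr)\,d\xi .$$
Apply the same result to $A^c$ and $f(1-\cdot)$, and change $\xi$ into $-\xi$. This gives
$$(2\pi)^nk^{1/2-n}\tr\bigl(Tf(T)\bigr)\longrightarrow\vol(\partial A)\int_\R f(\er(\xi))\er(\xi)\,d\xi .$$
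The sum of the two limits is (\ref{eq:holder}).

A polynomial vanishing at $0$ and $1$ is a linear combination of the $(1-\la)\la^p$ with $p\geqslant1$. By (\ref{eq:main}) and assertion 1 of Proposition \ref{prop:moments},
$$(2\pi)^nk^{1/2-n}\tr\bigl((1-T)T^p\bigr)=F_p(h)+\bigo(h^\infty),$$
where
$$F_p(h)=\int_{\partial A}\int_{-\infty}^0m_p(h,y,t)\,\theta(y,ht)\,dt\,dy .$$
On the support of $m_p$ we have $\partial_h^\ell\bigl(\theta(y,ht)\bigr)=\bigo(|t|^\ell)$. So $F_p$ is smooth on $[-1,1]$ by assertion 2, and its Taylor expansion at $0$ gives (\ref{eq:expansion}). The value of $c_0(f)$ is fixed by (\ref{eq:holder}). Passing to $A^c$ replaces $T$ by $1-T$ and $\theta(y,r)$ by $\theta(y,-r)$. By the last statement of the proposition, it replaces $F_p(h)$ by $F_p(-h)$. This is the parity relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count} and Corollary \ref{cor:weyl}]
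Choose continuous functions $f_-\leqslant1_{[a,b]}\leqslant f_+$, compactly supported in $(0,1)$, with $I(f_+-f_-)$ arbitrarily small. Applying (\ref{eq:holder}) to $f_\pm$ proves the theorem, since $I(1_{[a,b]})=\er^{-1}(b)-\er^{-1}(a)$.

For the corollary, write
$$\tr G(T)=G(0)\tr(1-T)+G(1)\tr T+\tr f(T).$$
By (\ref{eq:bergman}), $\tr T=\int_A\Pi_k(x,x)\,d\mu=(k/2\pi)^n(\mu(A)+\bigo(k^{-1}))$, and likewise for $1-T$ with $A^c$ in place of $A$. The last trace is given by (\ref{eq:holder}).
\end{proof}

\begin{rem}
The argument is unchanged if $L^k$ is twisted by a fixed holomorphic Hermitian line bundle. The amplitude $a$ is then a section, but its product around a loop is still a function. The argument also covers a bounded smooth domain of $\C^n$ in the Bargmann space. There $T$ is compact and (\ref{eq:bergman}) is exact, with $a=1$ and $E=e^{-Q}$. The regions discarded in (\ref{eq:main}) and (\ref{eq:loopE}) may be unbounded, but they still contribute $\bigo(h^\infty)$ by the Gaussian bounds (\ref{eq:gauss}) and (\ref{eq:pinned}). \qed
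\end{rem}

\end{document}
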